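# The leading thermal correction to the collision integral of a Fermi liquid: forward scattering, pairing, and their overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the correction of relative order $T/T_{\rm F}$ to the collision integral of a three-dimensional Fermi liquid, keeping the energy dependence of the amplitude in the Hartree, Fock and Bogoliubov channels. Taillat and Kurkjian obtained the correction to the lifetime for a smooth static amplitude, and suggested that the Cooper logarithm would turn it into $T/\ln T$. Assuming the usual channel structure of the amplitude, which we state explicitly and check at one loop, we find that the complete correction has two terms. One is fixed by Landau's dynamical forward amplitude and remains strictly linear in $T$. The other is fixed by the pair interaction and behaves as $T/\ln^2T$ for $s$-wave pairs far above $T_c$. An angular identity shows that the small-momentum-transfer and $2p_{\rm F}$ pictures describe the same static contribution. We deduce the corrections to the lifetime, viscosity, thermal conductivity and spin diffusivity. For the contact gas, we obtain the three transport slopes and, in closed form, the non-analytic part of the zero-temperature damping rate at third order in the scattering length.

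## Introduction

In Landau's theory, the damping rate $\Gamma$ of a quasiparticle vanishes as $T^2$. The viscosity $\eta$ and the spin diffusivity $D$ diverge as $T^{-2}$, and the thermal conductivity $\kappa$ as $T^{-1}$. The prefactors follow from the collision amplitude on the Fermi surface, through an exactly solvable kinetic equation [2]. The first corrections to these laws are of relative order $T/T_{\rm F}$, so they control the extrapolation of measurements to zero temperature.

The origin of these corrections is disputed. Pethick [3] and Dy and Pethick [4] traced them to small momentum transfers (see also Ref. [5]), while Rainwater and Möhling [6] treated the dilute gas without the frontal collisions. The thermodynamic problem is better understood. Chubukov, Maslov and Millis [7] split the $T^3\ln T$ term of the specific heat into a backscattering part and a three-pair part, and the Cooper channel is known to renormalize backscattering [8,9]. Cubic terms in the damping rate have been computed in a local approximation [10]. The pairing channel has been studied separately, near $T_c$ [11,12] and in the zero-temperature ladder approximation [13].

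Taillat and Kurkjian [1] returned to the question with their effective Hamiltonian for Landau quasiparticles. They derived a Bethe-Salpeter equation for frontal collisions on the Fermi surface, and attributed the correction to collisions that are both frontal and forward. Their calculation takes the amplitude to be static and smooth, which their Bethe-Salpeter equation rules out beyond weak coupling. They expect the full correction to behave as $T/\ln T$, and they leave the transport coefficients open.

In this work we complete that calculation. Section I treats the kinematics of collisions away from the Fermi surface. Section II writes the Bethe-Salpeter equations at nonzero energy and temperature, and states our assumptions. Section III combines the three channels without omission or double counting, which gives our main result, Eq. (17). We apply it to the lifetime in Sec. IV and to transport in Sec. V. Appendix A lists the symbols.

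## I. Collisions away from the Fermi surface

### A. Golden rule

We consider a normal, isotropic, SU(2)-symmetric Fermi liquid. We set $\hbar=k_{\rm B}=1$ and measure momenta in units of $p_{\rm F}$. The small parameter is $t=T/v_{\rm F}p_{\rm F}$.

A collision $1,2\to3,4$ involves reduced energies $x_i=(\epsilon_i-\mu)/T$ with $x_1+x_2=x_3+x_4$, moduli $p_i=1+tx_i+O(t^2)$, and directions $\mathbf e_i$. Quasiparticles 1 and 4 have the same spin. Each channel has its own momentum and energy:

$$
\begin{aligned}
&\text{Hartree:} & q&=|\mathbf p_1-\mathbf p_4|, & \omega&=x_1-x_4,\\
&\text{Fock:} & q'&=|\mathbf p_1-\mathbf p_3|, & \omega'&=x_1-x_3,\\
&\text{Bogoliubov:} & P&=|\mathbf p_1+\mathbf p_2|, & \Omega&=x_1+x_2 .
\end{aligned}\tag{1}
$$

We make amplitudes dimensionless with $N_0=m^*p_{\rm F}/2\pi^2$, and define the spin-averaged probability $W=\frac12[W_{\uparrow\downarrow}(12|34)+W_{\uparrow\downarrow}(12|43)+W_{\uparrow\uparrow}(12|34)]$. The golden rule reads

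$$
\Gamma(x_1)=\pi Tt\int dx_2\,dx_3\;N\,j\,M[W],\qquad N=n_2\bar n_3\bar n_4+\bar n_2n_3n_4 ,\tag{2}
$$

$$
M[F]=\frac{p_1p_2p_3p_4}{8\pi^2}\int d\mathbf e_2\,d\mathbf e_3\,d\mathbf e_4\;\delta^3(\mathbf p_1+\mathbf p_2-\mathbf p_3-\mathbf p_4)\,F .\tag{3}
$$

Here $n_i=1-\bar n_i=1/(e^{x_i}+1)$. We call a function even or odd according to its parity under the reversal of all the $x_i$. The factor $N$ is even, and the radial Jacobian is $j=1+t\times(\text{odd})+O(t^2)$.

### B. Integration at fixed moduli

The four momenta form two triangles with the common side $\mathbf P$. Let $\phi$ be the angle by which one is rotated about $\mathbf P$ relative to the other. For a rotation-invariant $F$, integration over $\mathbf e_3$ and $\mathbf e_4$ leaves $d\phi/p_3p_4P$, and $d\mathbf e_2=2\pi P\,dP/p_1p_2$. The same construction works with $\mathbf q$ or $\mathbf q'$ as the common side. Hence, exactly,

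$$
M[F]=\frac12\int_{P_-}^{P_+}dP\,\langle F\rangle_\phi=\frac12\int_{q_-}^{q_+}dq\,\langle F\rangle_\phi=\frac12\int_{q'_-}^{q'_+}dq'\,\langle F\rangle_\phi ,\tag{4}
$$

where $\langle\cdot\rangle_\phi$ averages over the rotation about the corresponding axis. Up to $O(t^2)$, the triangle inequalities give

$$
P_-=t(|\omega|+|\omega'|),\qquad P_+=2+t\Omega,\qquad q_-=t|\omega|,\qquad q_+=2+t(\Omega-|\omega'|).\tag{5}
$$

We shall need two limits as $t\to0$.

*Frontal region, $P=tY$.* Here $\mathbf e_2=-\mathbf e_1$ and $\mathbf e_3=-\mathbf e_4$. The projections of $\mathbf e_1$ and $\mathbf e_4$ on the direction of $\mathbf P$ are $u=(\omega'+\omega)/Y$ and $u'=(\omega'-\omega)/Y$. The scattering angle is given by

$$
\cos\alpha=\mathbf e_1\cdot\mathbf e_4=uu'+\sqrt{(1-u^2)(1-u'^2)}\,\cos\phi .\tag{6}
$$

*Forward region, $q=t|\omega|/s$ with $0<s<1$.* Here $\mathbf e_4=\mathbf e_1$ and $\mathbf e_3=\mathbf e_2$. Both directions have the projection $s\,\mathrm{sgn}\,\omega$ on the direction of $\mathbf q$, so that

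$$
\cos\theta=\mathbf e_1\cdot\mathbf e_2=s^2+(1-s^2)\cos\phi .\tag{7}
$$

### C. An angular identity

Let $F$ be continuous on $[-1,1]$, and take $u=a/Y$ and $u'=b/Y$ in Eq. (6). We show that

$$
\lim_{Y_m\to\infty}\Big[\int_{\max(|a|,|b|)}^{Y_m}\!\!dY\,\langle F(\cos\alpha)\rangle_\phi-Y_m\langle F(\cos\phi)\rangle_\phi\Big]=-\frac{|a-b|}{2}F(1)-\frac{|a+b|}{2}F(-1).\tag{8}
$$

At fixed $Y$, the variable $c=\cos\alpha$ has the density $Y/\big(\pi\sqrt{(1-c^2)Y^2-d}\,\big)$, where $d=a^2+b^2-2abc$. Integrating over $Y$ first turns the bracket into

$$
\frac1\pi\int_0^\pi d\alpha\,F(\cos\alpha)\Big[\sqrt{\big(Y_m^2-d/\sin^2\alpha\big)_+}-Y_m\Big].
$$

The new bracket is bounded in modulus by $\min(Y_m,\,d/Y_m\sin^2\alpha)$, so only the neighborhoods of $\alpha=0$ and $\pi$ contribute. Near $0$ we have $d\to(a-b)^2$. The substitution $\alpha=|a-b|z/Y_m$ then gives

$$
\frac{|a-b|}{\pi}F(1)\int_0^\infty dz\,\Big[\sqrt{(1-z^{-2})_+}-1\Big]=-\frac{|a-b|}2F(1).
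$$

The endpoint $\pi$ gives the second term of Eq. (8) in the same way.

In the frontal region, the right-hand side of Eq. (8) equals $-|\omega|F(1)-|\omega'|F(-1)$. For the forward region we set $a=b=1$ and $Y=1/s$, and write $\langle\cdot\rangle_s$ for the average over $\phi$ in Eq. (7):

$$
\int_0^1\frac{ds}{s^2}\big[\langle F\rangle_s-\langle F\rangle_0\big]-\langle F\rangle_0=-F(-1).\tag{9}
$$

A closely related identity, for polynomial amplitudes, underlies the backscattering term of the specific heat in Ref. [7].

## II. Bethe-Salpeter equations at nonzero energy and temperature

### A. Hartree and Fock channels

For $q\sim t$, repeated particle-hole scattering must be summed. Let $A^\pm=N_0(\mathcal A_{\uparrow\uparrow}\pm\mathcal A_{\uparrow\downarrow})$, and let $A_0^\pm$ be the static forward limit. Landau's equation [5] reads

$$
A^\pm(\mathbf e,\mathbf e';s)=A_0^\pm(\mathbf e\cdot\mathbf e')+\int\frac{d\mathbf e''}{4\pi}\,A_0^\pm(\mathbf e\cdot\mathbf e'')\,\frac{s}{s-u''+i0}\,A^\pm(\mathbf e'',\mathbf e';s),\tag{10}
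$$

where $u''$ is the projection of $\mathbf e''$ on the direction of $\mathbf q$. The temperature drops out because $\int dx\,n\bar n=1$. The probability is

$$
W_{\rm h}=W_{\rm h}^++3W_{\rm h}^-,\qquad W_{\rm h}^\pm=|A^\pm|^2/4 .\tag{11}
$$

We write $W_{{\rm h}0}$ for the same expression built from $A_0^\pm(\cos\theta)$. The Fock channel follows by exchanging 3 and 4.

### B. Bogoliubov channel

Let $\gamma_\Lambda=N_0g_{\uparrow\downarrow}(\Lambda)$ be the pair interaction of the effective Hamiltonian at the cutoff $\Lambda$. We view it as an operator on the sphere with measure $d\mathbf e/4\pi$. According to Ref. [1], $\gamma_\Lambda^{-1}+\ln\Lambda$ does not depend on $\Lambda$. At $\Lambda=T$, in terms of the renormalized pairing strengths $G^l$ of that reference,

$$
\gamma_T(\cos\alpha)=\sum_l(2l+1)\gamma_lP_l(\cos\alpha),\qquad \frac1{\gamma_l}=\frac{2l+1}{4\pi G^l}-\ln2t .\tag{12}
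$$

For $P=tY$, we choose $\Lambda\gg T,YT$ and sum the ladder over the pair states kept in the effective Hamiltonian. A pair of energy $zT$ whose axis has the projection $u$ on the direction of $\mathbf P$ consists of quasiparticles of reduced energies $(z\pm Yu)/2$. Each rung therefore carries the factor

$$
\begin{gathered}
\int_{-\Lambda/T}^{\Lambda/T}\frac{dz}2\,\frac{1-n\big(\frac{z+Yu}2\big)-n\big(\frac{z-Yu}2\big)}{z-\Omega-i0}=\ln\frac\Lambda T-\mathcal L(u),\\
\mathcal L(u)=\ln4\pi+\frac12\sum_\pm\psi\Big(\frac12-i\,\frac{\Omega\pm Yu}{4\pi}\Big),
\end{gathered}\tag{13}
$$

where $\psi$ is the digamma function. The logarithm converts $\gamma_\Lambda$ into $\gamma_T$, and the amplitude $\mathcal T=N_0\mathcal A_{\uparrow\downarrow}$ obeys

$$
\mathcal T(\mathbf e,\mathbf e')=\gamma_T(\mathbf e\cdot\mathbf e')+\int\frac{d\mathbf e''}{4\pi}\,\gamma_T(\mathbf e\cdot\mathbf e'')\,\mathcal L(u'')\,\mathcal T(\mathbf e'',\mathbf e').\tag{14}
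$$

This is the pair-fluctuation propagator [11,12], written in terms of the $G^l$. The probability is $W_{\rm b}=|\mathcal T_{\rm e}|^2+3|\mathcal T_{\rm o}|^2$, where $\mathcal T_{\rm e}$ and $\mathcal T_{\rm o}$ are the parts of $\mathcal T(\mathbf e_1,\mathbf e_4)$ that are even and odd under $\mathbf e_4\to-\mathbf e_4$.

Replacing $\mathcal L$ by $\ln(Y|u|)$ and setting $u=u'=0$ for the external directions gives back the static equation of Ref. [1]. We call the resulting probability $W_{{\rm b}0}$.

### C. Assumptions on the collision probability

Let $W_0(P,\phi)$ be the probability on the Fermi surface at $T=0$. If some $G^l$ is negative, $W_0$ has a pole at $P\sim T_c/v_{\rm F}p_{\rm F}$. In that case we freeze $W_0$ and $W_{{\rm b}0}$ below a fixed momentum $P_0$, chosen a few times larger than the pole position. The choice of $P_0$ will cancel from Eq. (17).

With $\tilde P=2P/P_+$ and $\rho=\min(P,q,q')$, we write

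$$
W=W_0(\tilde P,\phi)+t\,\ell(x;\tilde P,\phi)+\Delta .\tag{15}
$$

Besides the golden rule, we make two assumptions, uniformly for $T/T_c$ bounded away from 1.

**(i) Power counting.** $W_0$ is bounded, $\ell$ is odd and at most $O(\ln t)$, and for some $\varepsilon>0$

$$
|\Delta|\le C\min\big[1,(t/\rho)^{1+\varepsilon}\big].\tag{16}
$$

The constants grow at most polynomially with the $x_i$. The integrable logarithmic singularities that occur in truncated perturbation theory are also allowed.

**(ii) Small-angle limits.** As $t\to0$ at fixed $q/t$ and generic $\phi$, the differences $W-W_{\rm h}$ and $W_0-W_{{\rm h}0}$ vanish, and likewise in the Fock channel. At fixed $P/t$, the differences $W-W_{\rm b}$ and $W_0-W_{{\rm b}0}$ vanish.

These assumptions say that thermal energies enter non-analytically only through the three two-particle channels. The exponent in Eq. (16) exceeds 1 because the first dynamical correction to the amplitude, of order $t/\rho$, is imaginary and does not interfere with the real static amplitude. Appendix B checks both assumptions for the full one-loop amplitude of the contact gas. We have not proved them to all orders.

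## III. The correction of order $T$

### A. Combining the three channels

We evaluate $M$ on each term of Eq. (15).

*Static and odd terms.* We use the first form of Eq. (4). The variable $\tilde P$ runs from $t(|\omega|+|\omega'|)+O(t^2)$ to 2, and $dP=[1+t\Omega/2+O(t^2)]\,d\tilde P$. Completing the range down to zero gives

$$
M[W_0+t\ell]=\langle W\rangle+t\bar\ell(x)-\frac t2\int_0^{|\omega|+|\omega'|}dY\,\langle W_{{\rm b}0}\rangle_\phi+o(t).
$$

Here $\langle W\rangle=\frac12\int_0^2dP\,\langle W_0\rangle_\phi$ is the usual Fermi-surface average. The function $\bar\ell=\frac12\Omega\langle W\rangle+\frac12\int_0^2d\tilde P\,\langle\ell\rangle_\phi$ is odd.

*Remainder.* We divide phase space into three parts, according to whether $P$, $q$ or $q'$ is the smallest, and use the matching form of Eq. (4) in each. With $Y=\rho/t$, each part contributes $\frac t2\int dY\langle\Delta\rangle_\phi$, restricted to the angles where the chosen momentum is the smallest.

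By Eq. (16), the integrand is bounded by the integrable function $C\min(1,Y^{-1-\varepsilon})$. At fixed $Y$, the other two momenta have nonzero limits for almost every $\phi$, so the restriction disappears as $t\to0$. Dominated convergence then allows us to use the limits (ii):

- In the Bogoliubov part, $\Delta$ becomes $W_{\rm b}-W_{{\rm b}0}$, with $Y>|\omega|+|\omega'|$.
- In the Hartree part, $\Delta$ becomes $W_{\rm h}-W_{{\rm h}0}$, with $Y=|\omega|/s$.
- The Fock part equals the Hartree part with $\omega'$ in place of $\omega$.

Adding all the contributions, we obtain

$$
\boxed{\,M[W]=\langle W\rangle+t\bar\ell(x)+\frac t2\Big[(|\omega|+|\omega'|)\,\mathcal F+\mathcal B(x)\Big]+o(t)\,}\tag{17}
$$

with

$$
\mathcal F=\int_0^1\frac{ds}{s^2}\,\langle W_{\rm h}-W_{{\rm h}0}\rangle_s ,\tag{18}
$$

$$
\mathcal B=\int_{|\omega|+|\omega'|}^{Y_m}dY\,\langle W_{\rm b}\rangle_\phi-\int_0^{Y_m}dY\,\langle W_{{\rm b}0}\rangle_\phi .\tag{19}
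$$

The limit $Y_m$ is arbitrary in the range $1\ll Y_m\ll1/t$.

Equation (17) is the main result of this article. The number $\mathcal F$ is independent of temperature and is fixed by the Landau function. The function $\mathcal B$ is fixed by the $G^l$. No other parameter enters the even correction, and the pair interaction need not be weak.

The derivation also applies to a single spin component of $W$ multiplied by a polynomial in the $\mathbf e_i\cdot\mathbf e_j$, since these products are smooth functions of $P^2$, $q^2$ and $q'^2$. The Hartree and Fock terms must then be evaluated separately.

### B. Far above the critical temperature

Suppose that $\bar\gamma=\sum_l(2l+1)|\gamma_l|$ is small, as the logarithm in Eq. (12) allows even in a strongly interacting liquid. Then $\mathcal T=\gamma_T(\cos\alpha)+O(\bar\gamma^2)$. To leading order, Eq. (19) is the left-hand side of Eq. (8), and

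$$
\mathcal B=-(|\omega|+|\omega'|)\,W_{\rm back}+O(\bar\gamma^3),\qquad W_{\rm back}=\gamma_{\rm e}^2+3\gamma_{\rm o}^2 .\tag{20}
$$

Here $\gamma_{\rm e}$ and $\gamma_{\rm o}$ are the sums of $(2l+1)\gamma_l$ over even and odd $l$. Thus $W_{\rm back}$ is the probability of the process $\mathbf p,-\mathbf p\to\mathbf p,-\mathbf p$, renormalized at the scale $T$. The even correction to $M$ is then governed by a single number,

$$
\Xi(T)=\mathcal F-W_{\rm back}(T).\tag{21}
$$

## IV. Quasiparticle lifetime

### A. General expression

We insert Eq. (17) into Eq. (2). The terms coming from $\bar\ell$ and $j$ are odd in $x_1$ and vanish at the Fermi level. At fixed $\omega$, we have $\int dx_2\,N=\omega[n_{\rm B}(\omega)+n(\omega-x_1)]$, with $n_{\rm B}$ the Bose function. The even part of the damping rate is therefore

$$
\Gamma_{\rm even}(x)=\pi Tt\Big[\frac{\pi^2+x^2}2\langle W\rangle+t\,\mathcal F\,\varphi(x)+\frac t2\int dx_2\,dx_3\,N\,\mathcal B+o(t)\Big],\tag{22}
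$$

$$
\varphi(x)=\int dx_2\,dx_3\,N|\omega|=4\zeta(3)-2\,\mathrm{Li}_3(-e^x)-2\,\mathrm{Li}_3(-e^{-x}).
$$

At the Fermi level $\varphi(0)=7\zeta(3)$. Far above $T_c$, this gives

$$
\frac{\Gamma(p_{\rm F})-\Gamma_{\rm FL}}{\Gamma_{\rm FL}}=\frac{14\zeta(3)}{\pi^2}\,\frac{T}{v_{\rm F}p_{\rm F}}\,\frac{\mathcal F-W_{\rm back}(T)+O(\bar\gamma^3)}{\langle W\rangle}+o(T).\tag{23}
$$

### B. Comparison with earlier calculations

*Smooth static amplitude.* In this case $\mathcal F=0$, and only the corner term of Ref. [1] remains. For constant $W$, the relative correction is $-14\zeta(3)t/\pi^2$. The value $-14\zeta(3)t$ given in Ref. [1] is too large by a factor $\pi^2$. This can be checked directly from $M[1]=(P_+-P_-)/2$ and Eq. (5), using $\int\omega\,d\omega/\sinh\omega=\pi^2/2$ and $\int|\omega|\omega\,d\omega/\sinh\omega=7\zeta(3)$.

*Small momentum transfers.* Suppose that we ignore the Cooper logarithm, so that $W_{\rm back}=W_{{\rm h}0}(\theta=\pi)$. Equation (9) then turns Eq. (21) into

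$$
\Xi=\int_0^1\frac{ds}{s^2}\big[\langle W_{\rm h}\rangle_s-\langle W_{{\rm h}0}\rangle_0\big]-\langle W_{{\rm h}0}\rangle_0 .\tag{24}
$$

This involves only the region $q\sim t$, which is the strategy of Refs. [3,4]. That strategy therefore already contains the $2p_{\rm F}$ contribution, provided the Fock region is counted along with the Hartree region. The corner of Ref. [1] is the static part of Eq. (24) in other coordinates, and the two must not be added.

What Eq. (24) misses is the temperature and energy dependence of the pairing channel, contained in $\mathcal B$. We have not re-examined the numerical prefactors of Refs. [3–6].

### C. Survival of the linear term

Each $\gamma_l$ decreases as $1/\ln(1/t)$. When finitely many partial waves dominate, the backscattering term of Eq. (23) therefore behaves as $T/\ln^2T$. The term $\mathcal F$ has no such suppression.

We can show in a controlled limit that $\mathcal F$ is nonzero. Consider the contact gas with $g=2k_{\rm F}a/\pi$ small, for which $A_0^\pm=\pm g$ at leading order. One iteration of Eq. (10) gives

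$$
A^\pm=\pm g+g^2(s\,\mathrm{artanh}\,s-i\pi s/2),\qquad W_{\rm h}-W_{{\rm h}0}=-g^3s\,\mathrm{artanh}\,s .
$$

Since $\int_0^1ds\,\mathrm{artanh}(s)/s=\pi^2/8$,

$$
\mathcal F=-\frac{\pi^2}8g^3+O(g^4).\tag{25}
$$

For $g>0$, the $s$-wave coupling is $\gamma_0\simeq g/[1+g\ln(1/t)]$. The higher waves remain $O(g^2)$ as long as $g^2\ln(1/t)\ll1$, which also keeps the gas far above its Kohn-Luttinger instability. In the window $g^{-3/2}\ll\ln(1/t)\ll g^{-2}$, both $W_{\rm back}$ and $\bar\gamma^3$ are negligible compared with $g^3$. The right-hand side of Eq. (23) then reduces to $-\frac74\zeta(3)\,g\,t$.

The Cooper logarithm thus does not turn the correction into $T/\ln T$. It removes the backscattering part and leaves a strictly linear term.

### D. The contact gas at third order

At order $g^3$, the self-energy consists of a particle-particle chain and a particle-hole chain, while the effective mass and residue can be left unrenormalized. Its imaginary part is exactly Eq. (2) with

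$$
W=g^2\big[1-2g\,\mathrm{Re}\,\Pi(P,\Omega)+g\,\mathrm{Re}\,\chi(q,\omega)+g\,\mathrm{Re}\,\chi(q',\omega')\big].\tag{26}
$$

The two loop functions are given in Appendix B. In the frontal region, $\mathrm{Re}\,\Pi=\ln(4e^{-2}/t)-f$ with $f=\frac12\int_{-1}^1du\,\mathrm{Re}\,\mathcal L(u)$. The static limit of $f$ is $\ln Y-1$.

The two functions $\chi$ depend only on $\alpha$ in this region, so Eq. (8) replaces their sum by $\chi(0)+\chi(2)=3/2$. With $Y_-=|\omega|+|\omega'|$, Eq. (19) becomes

$$
\begin{gathered}
\mathcal B=-Y_-\,g^2\Big[1+\frac{3g}2-2g\ln\frac{4e^{-2}}t\Big]+2g^3b,\\
b=\int_{Y_-}^\infty dY\,(f-\ln Y+1)-Y_-(\ln Y_--2).
\end{gathered}\tag{27}
$$

Equations (22), (25) and (27) give the complete cubic term of $\Gamma_{\rm even}$ at this order, for any ratio of $\xi=\epsilon-\mu$ to $T$.

At $T=0$ the integrals can be done in closed form. We use $|\xi|$ in place of $T$ as the unit of energy. Then $\int dx_2\,dx_3\,N\to\int_0^1\Omega\,d\Omega$ and $Y_-=2-\Omega$. Appendix B gives $\int_0^1\Omega\,b\,d\Omega=\frac{43}{18}-\frac23\ln2-\frac{5\pi^2}{72}$. Collecting terms, with $v_{\rm F}p_{\rm F}=2\epsilon_{\rm F}$,

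$$
\frac{\Gamma(\xi)+\Gamma(-\xi)}2=\frac{\pi\xi^2}{4\epsilon_{\rm F}}\left\{\langle W\rangle-\frac{g^2|\xi|}{3\epsilon_{\rm F}}\Big[1+g\Big(\frac{\pi^2-5}3-2\ln\frac{4\epsilon_{\rm F}}{|\xi|}\Big)\Big]+o(\xi)\right\}.\tag{28}
$$

Here $\langle W\rangle=g^2(1+0.574\,k_{\rm F}a)$ is known from Ref. [14]. The order $g^2$ is Galitskii's approximation [15]. To our knowledge, the term $g^3|\xi|^3$ has not been given before.

## V. Transport coefficients

### A. First-order perturbation of the collision kernel

Each coefficient $K=\eta,\kappa,D$ is proportional to $\max_\Phi\{2(X,\Phi)-E[\Phi]\}$. Here $X$ is the source and $\Phi$ is the deviation from local equilibrium. The thermodynamic prefactors have no term linear in $T$. Up to a Jacobian of the same type as $j$,

$$
E[\Phi]=\int dx_1dx_2dx_3\;n_1n_2\bar n_3\bar n_4\;M\big[(W_{\uparrow\downarrow}+\tfrac12W_{\uparrow\uparrow})(\Phi_1+\Phi_2-\Phi_3-\Phi_4)^2\big].\tag{29}
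$$

We write $\Phi=h(x)\mathcal Y_l(\mathbf e)$, with $\mathcal Y_l$ a spherical harmonic of unit mean square. For $\eta$, $l=2$ and $h$ is even. For $\kappa$, $l=1$ and $h$ is odd. For $D$, $l=1$, $h$ is even, and $\Phi$ changes sign with the spin.

At leading order [2,5], $E=2\langle W\rangle(h,L_\lambda h)$, where $(h,k)=\int dx\,n\bar n\,hk$ and

$$
L_\lambda h=(\pi^2+x^2)h-\lambda\int dx'\,\frac{x-x'}{\sinh\frac{x-x'}2}\,\frac{\cosh(x/2)}{\cosh(x'/2)}\,h(x').\tag{30}
$$

The optimal $h$ solves $L_\lambda h\propto1$ for $\eta$ and $D$, and $L_\lambda h\propto x$ for $\kappa$. The parameters are

$$
\lambda_\eta=1-\frac{3\langle W\sin^4\frac\theta2\sin^2\phi\rangle}{\langle W\rangle},\qquad
\lambda_\kappa=1+\frac{2\langle W\cos\theta\rangle}{\langle W\rangle},\qquad
\lambda_D=1-\frac{\langle W_{\uparrow\downarrow}q^2\rangle}{\langle W\rangle}.
$$

In the spirit of Ref. [4], we apply first-order perturbation theory about this solution. By stationarity, $\delta K/K=-\delta E[h]/E[h]$. The odd corrections to the kernel and to the source reverse the parity of $h$, so they enter only at second order. The momentum zero mode is not excited, since the heat current is orthogonal to it. Hence $\delta E$ is given by the even part of Eq. (17), at any $T>T_c$. We now make it explicit far above $T_c$, where Eq. (8) applies.

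*Energy integrals.* At fixed $\omega$,

$$
n_1n_2\bar n_3\bar n_4=\frac{(n_4-n_1)(n_2-n_3)}{4\sinh^2(\omega/2)} .
$$

The pairs $(1,4)$ and $(3,2)$ are therefore independent and identically distributed. Let $\langle\cdot\rangle_\omega$ be the average over $x$ with weight $[n(x-\omega)-n(x)]/\omega$, and let $h'=h(x-\omega)$. We define

$$
J_\pm=\int\frac{|\omega|^3d\omega}{4\sinh^2\frac\omega2}\,\big\langle(h\pm h')^2\big\rangle_\omega,\qquad
J'_\pm=\int\frac{|\omega|^3d\omega}{4\sinh^2\frac\omega2}\,\langle h\pm h'\rangle_\omega^2 .\tag{31}
$$

For even $h$, $J'_-=0$.

*Angular integrals.* In the forward region, the combination of the $\Phi_i$ in Eq. (29) is $\mathcal Y_l(\mathbf e_1)(h_1-h_4)-\mathcal Y_l(\mathbf e_2)(h_3-h_2)$ for $\eta$ and $\kappa$. Its square, averaged over orientations and energies with the extra factor $|\omega|$, gives $2J_--2P_l(\cos\theta)J'_-$.

For $D$, we add the Hartree and Fock regions and distinguish two cases:

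- Collisions in which the nearly collinear partners have the same spin carry the weight $2(W^+_{\rm h}+W^-_{\rm h})$ and give $2J_-$.
- Spin-flip collisions carry the weight $4W_{\rm h}^-$ and give $2J_+-2J'_+\cos\theta$.

The remaining integrals, for $k=0,1$, are

$$
\Xi_k^\pm=\int_0^1\frac{ds}{s^2}\big\langle(W^\pm_{\rm h}-W^\pm_{{\rm h}0})\cos^k\theta\big\rangle_s-(-1)^kW^\pm_{\rm back},\qquad \Xi_k=\Xi_k^++3\Xi_k^- .\tag{32}
$$

Here $W^+_{\rm back}=(\gamma_{\rm e}+3\gamma_{\rm o})^2/4$ and $W^-_{\rm back}=(\gamma_{\rm e}-\gamma_{\rm o})^2/4$, so that $\Xi_0=\Xi$. Up to terms $O(t\bar\gamma^3)$ in the numerators, we obtain

$$
\begin{aligned}
\frac{\delta\eta}\eta&=-t\,\frac{\Xi_0J_-}{\langle W\rangle(h,L_\lambda h)},\\
\frac{\delta\kappa}\kappa&=-t\,\frac{\Xi_0J_--\Xi_1J'_-}{\langle W\rangle(h,L_\lambda h)},\\
\frac{\delta D}D&=-t\,\frac{(\Xi_0^++\Xi_0^-)J_-+2\Xi_0^-J_+-2\Xi_1^-J'_+}{\langle W\rangle(h,L_\lambda h)} .
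\end{aligned}\tag{33}
$$

Each line is evaluated with its own $h$ and $\lambda$.

### B. The weakly interacting contact gas

At leading order in $g$, we have $\Xi_0^\pm=-\Xi_1^\pm=-g^2/4$ and $(\lambda_\eta,\lambda_\kappa,\lambda_D)=(\frac15,\frac13,-\frac13)$. The remaining integrals are evaluated in Appendix C. With $t=T/2T_{\rm F}$,

$$
\frac\eta{\eta_{\rm FL}}\simeq1+0.127\frac T{T_{\rm F}},\qquad
\frac\kappa{\kappa_{\rm FL}}\simeq1+2.74\frac T{T_{\rm F}},\qquad
\frac D{D_{\rm FL}}\simeq1+1.32\frac T{T_{\rm F}} .\tag{34}
$$

The usual trial functions $h=1,\,x,\,1$ would give instead the slopes $0$, $675\zeta(5)/2\pi^4\simeq3.59$ and $27\zeta(3)/2\pi^2\simeq1.64$. The viscosity slope is small because it comes entirely from the energy dependence of $h$.

When $g$ is small but $g\ln t$ is not, all three slopes are multiplied by $\gamma_0^2/g^2\simeq[1+g\ln(1/t)]^{-2}$. Attraction enhances them and repulsion reduces them.

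The kinetic equation of this gas has been solved numerically at all temperatures in Ref. [16]. Equation (34) predicts the initial slopes of those curves; we have not carried out the comparison.

## Conclusion

We have obtained the full correction of relative order $T/T_{\rm F}$ to the collision integral of a three-dimensional Fermi liquid. It is the sum of a forward term, fixed by the Landau function, and a frontal term, fixed by the renormalized pair interaction. The calculation of Ref. [1] is the static and smooth limit of this formula, once a factor $\pi^2$ is corrected. The small-momentum-transfer approach is the limit in which the Cooper logarithm is ignored. In general the logarithm suppresses only the backscattering part, and a term linear in $T$ survives.

At arbitrary coupling, these results rest on the quasiparticle kinetic equation and on assumptions (i) and (ii). The third-order damping rate, Eqs. (27) and (28), requires only perturbation theory in $k_{\rm F}a$. The transport formulas also use ordinary first-order perturbation theory for the collision kernel, without an operator bound on the remainder.

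## Appendix A: List of symbols

| Symbol | Meaning |
|---|---|
| $t=T/v_{\rm F}p_{\rm F}$ | Expansion parameter |
| $(q,\omega)$, $(q',\omega')$, $(P,\Omega)$ | Channel momenta and energies, Eq. (1) |
| $M$, $\langle W\rangle$ | Angular integral at fixed moduli; Fermi-surface average |
| $W_{\rm h}$, $W_{\rm b}$ | Forward and frontal probabilities (subscript 0: static) |
| $\gamma_l$ | Pair interaction at the scale $T$, Eq. (12) |
| $\mathcal F$, $\mathcal B$ | Forward and frontal corrections, Eqs. (18) and (19) |
| $g=2k_{\rm F}a/\pi$ | Coupling of the contact gas |

## Appendix B: One-loop amplitude of the contact gas

*Loop functions.* We use units $p_{\rm F}=m=1$. At $T=0$, the Lindhard function and the pair bubble are

$$
\mathrm{Re}\,\chi=\frac12+\frac1{4q}\sum_\pm(1-z_\pm^2)\ln\Big|\frac{1+z_\pm}{1-z_\pm}\Big|,\qquad z_\pm=\frac q2\pm\frac{t\omega}q ,
$$

$$
\mathrm{Re}\,\Pi=-1+\frac1{2P}\sum_\pm(kP\pm t\Omega)\ln\frac{(1+k\pm P/2)^2}{|kP\pm t\Omega|},\qquad k^2=1+t\Omega-\frac{P^2}4 .
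$$

*Assumption (ii).* At fixed $s$, $\mathrm{Re}\,\chi\to1-s\,\mathrm{artanh}\,s$. At fixed $Y$, $\mathrm{Re}\,\Pi\to\ln(4e^{-2}/t)-f$, with

$$
f=\ln Y-1+\beta(\Omega/Y),\qquad \beta(z)=\tfrac12\big[(1+z)\ln|1+z|+(1-z)\ln|1-z|\big].
$$

These are the first iterations of Eqs. (10) and (14).

*Assumption (i).* For $\rho\gg t$, we expand at fixed $\tilde P$ and $\phi$. The geometry of Sec. I B gives

$$
k^2=(1+t\Omega)(1-\tilde P^2/4)+O(t^2),\qquad q^2=(1+t\Omega)(4-\tilde P^2)\sin^2\tfrac\phi2+O(t^2/P^2).
$$

The function $\mathrm{Re}\,\Pi$ is expanded in $t\Omega/kP$, and $kP\gtrsim\rho$ because $4k^2\simeq q^2+q'^2$. Its linear term is odd and grows at most as $\ln k$. The remainder is $O(t^2/\rho^2)$.

The function $\mathrm{Re}\,\chi$ is even in $\omega$, so its dynamical correction at small $q$ is $O(t^2/q^2)$. Its other singularity, of the type $\delta\ln|\delta|$, occurs at $\delta=4-q^2\simeq P^2+q'^2\gtrsim\rho^2$. It produces an odd term $O(t\ln\rho)$ and a remainder $O[(t/\rho)^2\ln(\rho/t)]$.

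For $\rho\lesssim t$, the difference from the static value has only integrable logarithmic singularities. Equation (16) therefore holds with any $\varepsilon<1$.

*Nonzero temperature.* Both real parts are linear in the occupation numbers, and $n(x)=\int_x^\infty dx_0\,n\bar n(x_0)$. They are thus averages of the expressions above over a Fermi level shifted by $tx_0$ [17]. The estimates survive this average, which turns the logarithms of $f$ into the digamma functions of Eq. (13).

*The integral used in Eq. (28).* Equation (27) gives $\int_0^1\Omega\,b\,d\Omega=I_2-I_1$. The first piece is

$$
I_1=\int_0^1d\Omega\,\Omega(2-\Omega)[\ln(2-\Omega)-2]=\frac43\ln2-\frac{37}{18}.
$$

In $I_2$ we set $z=\Omega/Y$ and integrate first over $2z/(1+z)<\Omega<1$:

$$
I_2=\frac13\int_0^1dz\,\frac{\beta(z)}{z^2}\Big[1-\frac{8z^3}{(1+z)^3}\Big]=\frac13+\frac23\ln2-\frac{5\pi^2}{72}.
$$

We used $\int_0^1\beta\,dz/z^2=\frac{\pi^2}8-\ln2$ and $\int_0^1z\beta\,dz/(1+z)^3=\frac{\pi^2}{24}-\frac38\ln2-\frac18$.

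## Appendix C: Energy integrals for the transport coefficients

Let $y=x/\pi$. We define polynomials by $Q_1=1$, $Q_2=y$ and

$$
Q_{n+1}=yQ_n-\frac{(n^2-1)^2}{4n^2-1}\,Q_{n-1}.
$$

They are the polynomial form of the eigenfunctions of Ref. [2], and satisfy $L_\lambda Q_n=\pi^2(1+y^2)(1-\lambda/\lambda_n)Q_n$ with $\lambda_n=n(n+1)/2$.

For $X=1$ or $X=y$, we expand $h_0=X/(1+y^2)=\sum_nc_nQ_n$. The first coefficients are $c_1=\frac34$, $c_3=-\frac{35}{192}$, $c_5=\frac{77}{3840}$ for $X=1$, and $c_2=\frac5{12}$, $c_4=-\frac{21}{320}$ for $X=y$. The solution of $L_\lambda h=\pi^2X$ is

$$
h=h_0+\sum_n\frac{\lambda}{\lambda_n-\lambda}\,c_nQ_n,\qquad
(h,L_\lambda h)=\pi^2S,\qquad S=\sum_n\frac{2n+1}{n^2(n+1)^2}\,\frac{\lambda_n}{\lambda_n-\lambda}.
$$

The sums run over odd $n$ for $X=1$ and over even $n$ for $X=y$. Separating $h_0$ makes the series for $h$ converge quickly.

Let $z=\omega/2\pi$ and $R+iI=\psi(1+iz)-\psi(1)$. Contour integration gives $\langle(y-i)^{-1}\rangle_\omega=(R+iI)/2z$. By partial fractions,

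$$
\big\langle(h_0-h_0')^2\big\rangle_\omega=\frac12\Big[\frac{R+zI}{1+z^2}\pm\Big(\frac R{z^2}-\frac{\partial_zR}{2z}\Big)\Big],
$$

with the upper sign for $X=y$. For $X=1$ we also have $\langle h_0^2\rangle_\omega=(I+\partial_zR/2)/4z$.

Products of $h_0$ with polynomials reduce by division to these averages and to the moments of $y-z$. The first nonzero moments are $\langle(y-z)^2\rangle_\omega=(1+z^2)/3$ and $\langle(y-z)^4\rangle_\omega=(1+z^2)(7+3z^2)/15$. Equation (31) thus becomes a set of one-dimensional integrals.

We evaluated them by hand, using the trapezoidal rule with step $1/4$ in $z$ and endpoint corrections. We kept the terms $n\le5$ and estimated the tails.

| | $S$ | Integrals | Coefficient of $t$ |
|---|---|---|---|
| $\eta$ | 1.012 | $J_-=2.54$ | $J_-/\pi^2S=0.255$ |
| $\kappa$ | 0.1958 | $J_-=5.87$, $J'_-=4.71$ | $(J_-+J'_-)/\pi^2S=5.47$ |
| $D$ | 0.632 | $J_-+J_+=18.0$, $J'_+=15.0$ | $(J_-+J_++J'_+)/2\pi^2S=2.64$ |

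As a check, removing one factor $|\omega|$ from $J_-[h_0]$ must give $(h_0,L_1h_0)$. The series gives $0.6246$ for $X=1$ and $1.268$ for $X=y$, and the quadrature reproduces both values to the digits shown. We estimate the accuracy of the table at one percent, without a rigorous bound.
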